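\documentclass[10pt]{amsart}

\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{thmx}{Theorem}

\newcommand{\af}{\alpha}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\card}{{\mathrm{card}}}
\newcommand{\Aut}{{\mathrm{Aut}}}
\newcommand{\dist}{{\mathrm{dist}}}

\title[Tracial rank zero of crossed products]{A short proof that
  crossed products by finite group actions with the
  tracial Rokhlin property preserve tracial rank zero}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 46L55; Secondary 46L40.}

\begin{document}

\setcounter{section}{-1}

\begin{abstract}
Phillips proved that if a finite group acts with the tracial Rokhlin property
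on an infinite dimensional simple separable unital C*-algebra
with tracial rank zero,
then the crossed product has tracial rank zero.
We give a short proof from the definitions,
using only functional calculus and the first properties
of Cuntz comparison.
The approximating finite dimensional subalgebra is given by a formula,
and one estimate shows that it works.
Simplicity of the crossed product is obtained along the way,
and separability is not needed.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

A simple unital C*-algebra has tracial rank zero,
in the sense of Lin~\cite{LnTAF, LnTTR},
when it admits finite dimensional approximations
in corners whose complements are small.
In~\cite{Ph}, Phillips weakened the Rokhlin property
for finite group actions in the same manner,
allowing a Rokhlin tower to miss a small projection.
The main theorem of that paper says that the two notions are compatible.

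\begin{thmx}[Theorem~2.6 of~\cite{Ph}]
If a finite group $G$ acts, by an action $\af$ with the tracial Rokhlin property,
on an infinite dimensional simple separable unital C*-algebra $A$
with tracial rank zero,
then $C^* (G, A, \af)$ has tracial rank zero.
\end{thmx}

This result is an ingredient in the structure theorems
for noncommutative tori and their crossed products
in~\cite{PhT} and~\cite{ELPW}.
Our purpose is to give it a short and elementary proof
(Theorem~\ref{T:Main}).
The results of~\cite{Ph} on duality and on
tracial approximate innerness are not considered here.

The earlier proofs known to us take one of two routes.
Set $n = \card (G).$
\begin{itemize}
\item
Phillips chooses a Rokhlin tower $(e_g)_{g \in G},$
makes its sum invariant,
and uses semiprojectivity of $M_n$ to embed $M_n \otimes e_1 A e_1$
in the crossed product.
He then makes a second approximation inside this subalgebra,
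which has tracial rank zero by Lin's theorems on corners and matrix algebras.
Simplicity of the crossed product comes from Kishimoto's theorem~\cite{Ks}.
Smallness of the error comes from Property~(SP)
and a theorem of Jeong and Osaka~\cite{JO}.
Archey (Lemma~3.1 of~\cite{Ar}) gave a more direct construction of the embedding,
and Osaka and Teruya (Section~3 of~\cite{OT}) follow this route
for general classes of building blocks.
\item
Lee and Osaka~\cite{LO} develop a tracial version of the
sequentially split homomorphisms of Barlak and Szab\'{o}~\cite{BS},
and apply it to the inclusion of the crossed product in $M_n (A).$
This requires sequence algebras, lifting by semiprojectivity,
Property~(SP), tracial rank zero of $M_n (A),$
and prior knowledge that the crossed product is simple.
\end{itemize}

We use none of these tools.
Our argument rests on the following observations.
\begin{itemize}
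\item
The two approximation conditions in the definition of tracial rank zero
amount to one: $a p$ is close to the finite dimensional algebra $E$
with identity~$p.$
In this form the condition passes to the crossed product
by a single computation.
\item
If $E \subset A$ is chosen before the tower,
the base of the tower can be moved to a projection $f$ commuting with~$E.$
The subalgebra we need is then the span of the elements $v_g d f v_h^*,$
for $d \in E,$
where $v_g$ is a unitary close to the standard unitary~$u_g.$
The complement of its identity is exactly a sum of $n + 1$ small projections.
\item
Compressing by the base of a tower gives one operator inequality,
which yields both simplicity of the crossed product
and the required comparison of its positive elements with those of~$A.$
\end{itemize}

The simplification lies in this arrangement;
the individual devices have precedents.
Obtaining matrix units from a tower and the $u_g$ is the basic idea of~\cite{Ph},
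and our elements $v_g f$ play the role of the partial isometries in~\cite{Ar}.
The approximation is also chosen before the tower in~\cite{LO},
where the ideal argument of Lemma~\ref{L:Towers} appears as well.
Lemma~\ref{L:Compress} is a form of Lemma~5.1 of
Hirshberg and Orovitz~\cite{HO}, who treat all pointwise outer actions.
Its proof is the familiar compression argument (compare~\cite{Ks}),
which is immediate once a tower is available,
finished as in Proposition~2.2 of~\cite{Ro}.
Lemma~\ref{L:Divide} is a standard division argument;
compare Section~2 of~\cite{PhL}.

Section~\ref{Sec:TRP} contains what we need about towers and comparison.
The theorem is proved in Section~\ref{Sec:CrPrd}.

Here is our notation.
For an action $\af$ of a finite group $G$ on a unital C*-algebra $A,$
the standard unitaries $u_g \in C^* (G, A, \af)$
satisfy $u_g a u_g^* = \af_g (a).$
Each element of the crossed product has unique expansions
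$\sum_g a_g u_g$ and $\sum_g u_g a_g'$ with coefficients in~$A.$
For positive elements $a$ and $b$ of a C*-algebra $B,$
we write $a \precsim b$ if $a$ is a norm limit of elements $c b c^*$ with $c \in B.$
This relation is transitive and passes to larger algebras.
We use three of its basic properties
(see Section~2 of~\cite{KR} and Section~2 of~\cite{FG}):
\begin{itemize}
\item[(C1)]
If $a \leq c b c^*$ for some $c \in B,$ or if $a \in \overline{b B b},$
then $a \precsim b.$
\item[(C2)]
If $a_j \precsim b_j$ for $1 \leq j \leq m,$
and the $b_j$ are pairwise orthogonal,
then $\sum_j a_j \precsim \sum_j b_j.$
\item[(C3)]
A projection $p$ satisfies $p \precsim b$ exactly when it is
Murray-von Neumann equivalent to a projection in $\overline{b B b}.$
\end{itemize}
For bounded nets $(s_{\lambda})$ and $(t_{\lambda})$ with the same index set,
we suppress the index and write $s \approx t$
to mean $\| s_{\lambda} - t_{\lambda} \| \to 0.$

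\section{Rokhlin towers and comparison}\label{Sec:TRP}

This section shows that the crossed product is simple,
and that smallness in it can be tested in~$A.$
Tracial rank plays no part yet.
We start from Definition~1.2 of~\cite{Ph},
rewritten using~(C3) and with separability omitted.

\begin{dfn}\label{D:TRP}
An action $\af \colon G \to \Aut (A)$ of a finite group
on an infinite dimensional simple unital C*-algebra
has the \emph{tracial Rokhlin property} if,
given a finite set $F \subset A,$ a number $\ep > 0,$
and $x \in A_{+}$ of norm one,
one can find pairwise orthogonal projections $(e_g)_{g \in G}$ in $A,$
with sum $e,$ satisfying:
\begin{enumerate}
\item\label{D:TRP:1}
$\| \af_g (e_h) - e_{g h} \| < \ep$ for $g, h \in G.$
\item\label{D:TRP:2}
$\| e_g a - a e_g \| < \ep$ for $g \in G$ and $a \in F.$
\item\label{D:TRP:3}
$1 - e \precsim x$ in $A.$
\item\label{D:TRP:4}
$\| e x e \| > 1 - \ep.$
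\end{enumerate}
\end{dfn}

For the rest of the section,
$A,$ $G,$ and $\af$ are as in this definition,
$\af$ has the tracial Rokhlin property,
and $B = C^* (G, A, \af).$

\begin{lem}\label{L:Towers}
For each nonzero $z \in A_{+},$ there is a net of families $(e_g)_{g \in G}$
of pairwise orthogonal projections in $A$ such that:
\begin{enumerate}
\item\label{L:Towers:1}
$\af_g (e_1) \approx e_g$ for $g \in G,$
and $e_1 a \approx a e_1$ for $a \in A.$
\item\label{L:Towers:2}
$1 - \sum_g e_g \precsim z$ at every index.
\item\label{L:Towers:3}
$e_1 a \not\approx 0$ for every nonzero $a \in A.$
\end{enumerate}
\end{lem}

\begin{proof}
Apply Definition~\ref{D:TRP} with $x = z / \| z \|$
to each pair $(F, \ep)$ with $\ep < 1,$
and direct these pairs by increasing $F$ and decreasing~$\ep.$
This gives (\ref{L:Towers:1}) and~(\ref{L:Towers:2}).
At every index some $e_g$ is nonzero, by Definition~\ref{D:TRP}(\ref{D:TRP:4}),
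and $\| \af_g (e_1) - e_g \| < 1,$ so $e_1 \neq 0.$
By~(\ref{L:Towers:1}), the set $\{ a \in A \colon e_1 a \approx 0 \}$
is a closed two sided ideal.
It does not contain~$1,$ so it is zero.
\end{proof}

\begin{lem}\label{L:Compress}
For each nonzero $x \in B_{+},$
there is a nonzero $c \in A_{+}$ with $c^3 \leq c x c.$
In particular, $B$ is simple.
\end{lem}

\begin{proof}
Write $x = \sum_g x_g u_g$ and $x^{1/2} = \sum_g b_g u_g.$
Then $x_1 = \sum_g b_g b_g^*$ is positive and nonzero.
Take the net of Lemma~\ref{L:Towers} for $z = 1.$
If $g \neq 1,$ then
\[
e_1 x_g u_g e_1 = e_1 x_g \af_g (e_1) u_g \approx x_g e_1 e_g u_g = 0.
\]
Thus $e_1 x e_1 \approx e_1 x_1 e_1,$
whereas $\| e_1 x_1 e_1 \| = \| e_1 x_1^{1/2} \|^2$ does not tend to zero.
We may therefore fix an index at which
$a = e_1 x_1 e_1$ and $\eta = \| e_1 x e_1 - a \|$ satisfy $\eta < \| a \|.$
Then $c = (a - \eta)_{+}$ is a nonzero element of $e_1 A e_1,$
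and $a - \eta \leq e_1 x e_1$ gives
\[
c^3 = c (a - \eta) c \leq c x c.
\]

Closed ideals are hereditary, so a closed ideal of $B$ containing $x$ contains $c^3.$
Since $A$ is simple, that ideal contains~$1.$
\end{proof}

\begin{lem}\label{L:Divide}
For each nonzero $x \in B_{+}$ and each $m \in \N,$
there is a nonzero $z \in A_{+}$ such that $r_1 + \cdots + r_m \precsim x$
whenever $r_1, \ldots, r_m \in B_{+}$ all satisfy $r_j \precsim z$ in~$B.$
\end{lem}

\begin{proof}
By Lemma~\ref{L:Compress} and~(C1),
there is a nonzero $y \in A_{+}$ with $y \precsim x.$
As $A$ is simple and unital, $1$ is a finite sum $\sum_i a_i y b_i$ with $a_i, b_i \in A.$
Hence $A = \sum_{i, j} a_i (y A y) b_j,$
and $\overline{y A y}$ is infinite dimensional.
Like every infinite dimensional C*-algebra,
it has a selfadjoint element with infinite spectrum
(Exercises 4.6.12--4.6.14 of~\cite{KaR}),
and so contains pairwise orthogonal nonzero positive contractions
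$y_1, \ldots, y_m.$

In a simple C*-algebra, $a A b \neq 0$ for nonzero $a$ and~$b.$
So there are $c_2, \ldots, c_m \in A$
such that $t = y_1 c_2 y_2 \cdots c_m y_m \neq 0.$
Set $z = t t^*.$
For each $j$ we can write $t = s y_j s',$
which gives $z \leq \| s' \|^2 s y_j s^*$ and hence $z \precsim y_j.$
If $r_j \precsim z$ for all $j,$ then
$\sum_j r_j \precsim \sum_j y_j \precsim y \precsim x$ by (C2) and~(C1).
\end{proof}

\section{Tracial rank zero of the crossed product}\label{Sec:CrPrd}

We now prove the theorem.
We work with Definition~3.6.2 of~\cite{LnBook},
again rewritten using~(C3).
This is the formulation used in~\cite{Ph};
for its agreement with Lin's original one,
see Theorems 6.9 and~6.13 and Remark~6.12 of~\cite{LnTTR}.

\begin{dfn}\label{D:TR0}
A simple unital C*-algebra $A$ has \emph{tracial rank zero} if,
given a finite set $F \subset A,$ a number $\ep > 0,$
and a nonzero $x \in A_{+},$
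one can find a nonzero finite dimensional C*-subalgebra $E \subset A,$
with identity $p,$ satisfying:
\begin{enumerate}
\item\label{D:TR0:1}
$\| p a - a p \| < \ep$ and $\dist (p a p, \, E) < \ep$ for $a \in F.$
\item\label{D:TR0:2}
$1 - p \precsim x.$
\end{enumerate}
\end{dfn}

\begin{rmk}\label{R:OneSided}
The definition is unchanged if (\ref{D:TR0:1}) is replaced by:
\begin{itemize}
\item[(1$'$)]
$\dist (a p, \, E) < \ep$ for $a \in F.$
\end{itemize}
Indeed, (\ref{D:TR0:1}) implies $\dist (a p, \, E) < 2 \ep.$
Conversely, suppose (1$'$) holds for $F \cup F^*,$ and let $a \in F.$
Since $E \subset p A p,$ we get $\dist (p a p, \, E) < \ep$ and
\[
\| p a - a p \|
 = \max \big( \| (1 - p) a p \|, \, \| (1 - p) a^* p \| \big) < \ep.
\]
\end{rmk}

We need two textbook facts about projections,
whose proofs we recall.

\begin{lem}\label{L:Pert}
Let $e$ be a projection in a unital C*-algebra $A,$
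and let $0 \leq \dt < \frac{1}{2}.$
\begin{enumerate}
\item\label{L:Pert:1}
If $C \subset A$ is a finite dimensional C*-subalgebra containing $1,$
and $\| t e t^* - e \| \leq \dt$ for all unitaries $t \in C,$
then some projection $f \in A$ commutes with $C$
and satisfies $\| f - e \| \leq 2 \dt.$
\item\label{L:Pert:2}
If $f \in A$ is a projection with $\| f - e \| \leq \dt,$
then some unitary $t \in A$ satisfies
$t f t^* = e$ and $\| t - 1 \| \leq 2 \dt.$
\end{enumerate}
\end{lem}

\begin{proof}
For~(\ref{L:Pert:1}), let $b$ be the average of $t e t^*$
over the unitary group of~$C.$
It is selfadjoint, commutes with $C,$ and is within $\dt$ of $e.$
So its spectrum is within $\dt$ of $\{ 0, 1 \},$
and we take $f = \chi_{(1/2, \, \infty)} (b).$

For~(\ref{L:Pert:2}), set $s = e f + (1 - e) (1 - f).$
Then $s f = e s$ and $s - 1 = (2 e - 1) (f - e).$
So $s^* s$ commutes with $f,$ and both $s$ and $| s |$ are within $\dt$ of~$1.$
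Take $t = s | s |^{-1}.$
\end{proof}

\begin{thm}\label{T:Main}
Suppose that $A$ is an infinite dimensional simple unital C*-algebra
with tracial rank zero, that $G$ is a finite group,
and that $\af \colon G \to \Aut (A)$ has the tracial Rokhlin property.
Then $B = C^* (G, A, \af)$ is simple and has tracial rank zero.
\end{thm}

\begin{proof}
Simplicity is part of Lemma~\ref{L:Compress}.
Fix a finite set $S \subset B,$ a number $\ep > 0,$ and a nonzero $x \in B_{+}.$
Set $n = \card (G),$
and let $z \in A_{+}$ be given by Lemma~\ref{L:Divide} for $x$ and $m = n + 1.$

For $b \in S,$ define $b_{g, h} \in A$ by
\[
b u_h = \sum_{g \in G} u_g b_{g, h}.
\]
By Remark~\ref{R:OneSided},
there are a finite dimensional C*-subalgebra $E \subset A,$
with identity $p \neq 0$ satisfying $1 - p \precsim z,$
and matrices $d (b) \in M_n (E),$ indexed by $G \times G,$ such that
\begin{equation}\label{Eq:Approx}
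\| b_{g, h} p - d (b)_{g, h} \| < \frac{\ep}{2 n^2}
\qquad \mbox{for $b \in S$ and $g, h \in G.$}
\end{equation}

Now take the net of Lemma~\ref{L:Towers} for~$z.$
Since $E + \C 1$ is finite dimensional,
$t e_1 t^* \approx e_1$ uniformly over its unitaries~$t.$
After passing to a tail of the net, Lemma~\ref{L:Pert}(\ref{L:Pert:1}) gives
projections $f \in A$ which commute with $E$ and satisfy $f \approx e_1.$
Then $u_g f u_g^* \approx e_g.$
On a further tail, Lemma~\ref{L:Pert}(\ref{L:Pert:2}) gives
unitaries $t_g \approx 1$ such that $v_g = t_g u_g$ satisfies
\[
v_g f v_g^* = e_g
\qquad \mbox{and} \qquad
v_g \approx u_g.
\]
We have $f v_g^* v_h f = v_g^* e_g e_h v_h = \dt_{g, h} f,$ and $f$ commutes with~$E.$
Therefore, at each index,
\[
\ph (d) = \sum_{g, h \in G} v_g d_{g, h} f v_h^*
\]
defines a *-homomorphism $\ph \colon M_n (E) \to B.$
Its range $D$ is finite dimensional, with identity $q = \sum_h v_h p f v_h^*.$

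For $b \in S,$
\[
b q \approx \sum_{h \in G} b u_h p f v_h^*
    = \sum_{g, h \in G} u_g b_{g, h} p f v_h^*
    \approx \sum_{g, h \in G} v_g b_{g, h} p f v_h^*,
\]
and by~(\ref{Eq:Approx}) the last sum is within $\frac{1}{2} \ep$ of $\ph (d (b)).$
So, at all sufficiently large indices,
$\dist (b q, \, D) < \ep$ for every $b \in S.$
Since $f p \approx e_1 p \not\approx 0,$
we can fix such an index at which $f p \neq 0.$
Then $D \neq 0.$

Finally,
\[
1 - q = \Big( 1 - \sum_{g \in G} e_g \Big) + \sum_{g \in G} v_g (1 - p) f v_g^*.
\]
Each of these $n + 1$ projections is Cuntz subequivalent to $z$ in~$B$:
the first by Lemma~\ref{L:Towers}(\ref{L:Towers:2}),
and the others because $(1 - p) f \leq 1 - p \precsim z.$
The choice of $z$ gives $1 - q \precsim x.$
By Remark~\ref{R:OneSided}, $B$ has tracial rank zero.
\end{proof}

\begin{rmk}
The same construction recovers Theorem~2.2 of~\cite{Ph},
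in which $A$ is any unital AF~algebra
and the towers can be chosen with $\sum_g e_g = 1.$
In that case we can take $p = 1,$ which gives $q = 1,$
and Section~\ref{Sec:TRP} is not needed.
Every finite subset of $B$ then lies within $\ep$
of a finite dimensional subalgebra,
so $B$ is~AF by Theorem~2.2 of~\cite{Br}.
\end{rmk}

\end{document}
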